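\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{The Deformed Vortex Equations and the Method of Continuity}
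\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and Zhang proved that, in a range of phases, an $SU(2)$-equivariant bundle of vortex type over $X\times\PP^1$ carries an invariant solution of the higher rank deformed Hermitian-Yang-Mills system exactly when it is equivariantly $Z$-stable. We give a short proof of their theorem. The main point is that every solution along their continuity path is a nondegenerate critical point of a Donaldson-type functional. The solutions therefore move in a smooth family, and the classical vortex functional stays bounded along it. This replaces both the Uhlenbeck-Yau blow-up arguments and the degree theory of the original proof. It also shows that the solutions of small phase are unique up to scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Donaldson-Uhlenbeck-Yau theorem \cite{Do,UY} decides by an algebraic test whether a holomorphic vector bundle carries a Hermitian-Yang-Mills metric. Mirror symmetry suggests a similar test for the deformed Hermitian-Yang-Mills (dHYM) equation, with the slope replaced by the phase of a central charge. In rank greater than one the equation is a fully nonlinear system, and few results are available outside perturbative regimes. Collins and Zhang \cite{CZ} recently established such a correspondence for a class of equivariant bundles of arbitrary rank. The purpose of this paper is to give a short proof of their theorem.

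Let $(X,\omega)$ be a compact connected Riemann surface with a K\"ahler form. The group $SU(2)$ acts on $\cX=X\times\PP^1$ through the second factor. Fix $\sigma>0$ and the invariant K\"ahler form
\[
\omega_{\cX}=p_1^*\omega+\frac{\sigma}{2\pi}p_2^*\omega_{FS},\qquad \int_{\PP^1}\omega_{FS}=2\pi .
\]
An equivariant holomorphic bundle $\cE\to\cX$ is of \emph{vortex type} if it is a non-split equivariant extension
\[
0\to p_1^*E_1\to\cE\to p_1^*E_2\otimes p_2^*\mathcal O_{\PP^1}(2)\to0,
\]
where $E_1\to X$ is a vector bundle and $E_2\to X$ is a line bundle. It is \emph{irreducible} if it is not the direct sum of two non-zero equivariant holomorphic subbundles. The central charge and the phase of a coherent sheaf $\cF$ are
\[
Z(\cF)=-\int_{\cX}e^{-\frac{i}{2\pi}\omega_{\cX}}ch(\cF),\qquad \Theta(\cF)=\Arg Z(\cF)\in(-\pi,\pi].
\]
With $\theta=\Theta(\cE)$, the dHYM system for a Hermitian metric on $\cE$ with curvature $F$ is
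\begin{equation}\label{eq:dHYM}
\im\left(e^{-i\theta}(\omega_{\cX}\otimes I-F)^2\right)=0,\qquad
\re\left(e^{-i\theta}(\omega_{\cX}\otimes I-F)^2\right)>0.
\end{equation}
The inequality is called the calibration constraint. As in \cite{CZ}, the metrics considered are the $SU(2)$-invariant ones.

\begin{defn}[\cite{CZ}]\label{def:stable}
Suppose $\im Z(\cE)>0$. Then $\cE$ is equivariantly $Z$-stable if every exact sequence $0\to\cS\to\cE\to\cQ\to0$ of equivariant coherent sheaves with $\cQ\neq0$ satisfies:
\begin{itemize}
\item[(i)] $\im Z(\cQ)>0$;
\item[(ii)] if $Z(\cS)\ne0$ and $\Theta(\cS)\in(0,\pi]$, then $\Theta(\cS)<\theta$, or equivalently $\theta<\Theta(\cQ)$.
\end{itemize}
\end{defn}

We prove the following.

\begin{thm}\label{thm:main}
Let $\cE\to\cX$ be an irreducible bundle of vortex type with $\im Z(\cE)>0$ and
\[
\theta\in\left(0,\arctan\tfrac{\sigma}{4\pi}\right]\cup\left[\tfrac\pi2,\pi\right].
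\]
Then \eqref{eq:dHYM} has an $SU(2)$-invariant solution if and only if $\cE$ is equivariantly $Z$-stable. If $\theta\le\arctan\frac{\sigma}{4\pi}$, this solution is unique up to a constant factor.
\end{thm}

The equivalence is \cite[Theorem 1.2]{CZ}. Uniqueness is expected but left open in \cite[Section 8.2]{CZ}.

The difficult part is existence for $\theta<\frac\pi2$. Collins and Zhang reduce \eqref{eq:dHYM} to a system on $X$ and join it to the classical vortex equations by a path with parameter $t$. They then apply Leray-Schauder degree theory, which requires a bound on all solutions along the path. This bound comes from a maximum principle estimate for the derivative of the Higgs field, followed by two Uhlenbeck-Yau arguments. In these arguments the nonlinear terms must be controlled along degenerating sequences of metrics.

We use the same path. It is the Euler-Lagrange equation of $\cM+t\cP$, where $\cM$ is the Donaldson functional of the vortex equations and $\cP$ is an explicit local functional. Our proof rests on two observations. First, after one integration by parts, the Hessian of $\cM+t\cP$ at a solution is visibly positive, apart from the direction of scaling. So the implicit function theorem applies, and the solutions form a smooth family $h_t$. Second, since $h_t$ is a critical point,
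\begin{equation}\label{eq:energy}
\frac{d}{dt}\Big(\cM(h_t)+t\cP(h_t)\Big)=\cP(h_t),
\end{equation}
and $\cP$ is bounded on solutions by the maximum principle. Hence $\cM(h_t)$ is bounded, and the convexity of $\cM$ turns this into a $C^0$ estimate. No limiting subsheaf has to be constructed. Stability is used only to solve the classical equations at $t=0$.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:background} discusses earlier work and identifies the arguments that we borrow.
\item Section~\ref{sec:reduction} recalls the dimensional reduction and the continuity path, and isolates a pointwise inequality, Lemma~\ref{lem:q}.
\item Section~\ref{sec:stability} settles the case $\theta\ge\frac\pi2$. For the remaining phases it compares $Z$-stability with the stability of triples and proves necessity.
\item Section~\ref{sec:initial} recalls the solution at $t=0$ and the functional $\cM$.
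\item Section~\ref{sec:estimates} shows that a bound on $\cM$ gives estimates to all orders.
\item Section~\ref{sec:completion} computes the Hessian and completes the proof.
\end{itemize}

The bound $\tan\theta\le\frac{\sigma}{4\pi}$ enters only through Lemma~\ref{lem:q}, which gives both necessity and openness. We make no claim about the phases in $(\arctan\frac{\sigma}{4\pi},\frac\pi2)$, where the correspondence is conjectured in \cite{CZ}.

\section{Background}\label{sec:background}

\subsection{The dHYM equation and stability}
For line bundles the dHYM equation was derived in \cite{LYZ,MMMS}, and its analytic study began with Jacob-Yau \cite{JY}. A survey of the rank one theory is given in \cite[Section 2]{CZ}. In higher rank, Dervan-McCarthy-Sektnan \cite{DMS} proved a correspondence in the large volume limit. Keller-Scarpa \cite{KS} proved the necessity of stability for rank two bundles on surfaces, assuming a pointwise condition on the solution called $Z$-positivity. Pingali \cite{Pi}, Takahashi \cite{Ta} and Ghosh \cite{Gh} treated dHYM and related equations on vortex bundles of rank two, where the problem becomes scalar. After \cite{CZ}, Li-Sun \cite{LS} obtained a correspondence for a family of rank four equivariant bundles on $\PP^1\times\PP^1$, also using degree theory.

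\subsection{Vortices and Donaldson functionals}
The Hitchin-Kobayashi correspondence for vortices is due to Bradlow \cite{Br}, Garc\'ia-Prada \cite{GP} and Bradlow-Garc\'ia-Prada \cite{BG}. We quote the weighted version of \'Alvarez-C\'onsul-Garc\'ia-Prada \cite{AG}.

Donaldson-type functionals for nonlinear curvature equations were studied by Zhang-Zhang \cite{ZZ} and McCarthy \cite{Mc}, and a variational approach to the present problem is proposed in \cite[Section 8.2]{CZ}. McCarthy proved convexity along geodesics of $Z$-positive metrics. However, $Z$-positivity does not follow algebraically from the equations considered here \cite[Section 8.1]{CZ}. Our positivity statement avoids this obstacle because it concerns only the integrated second variation, and only at a solution.

\subsection{Sources of the arguments}
The reduced equations, the continuity path, the classification for $\theta\geq\frac\pi2$, the maximum principle bound on the Higgs field, and the integration by parts proving necessity are due to Collins and Zhang. We reprove what we need, and quote no result of \cite{CZ} in the proofs. The comparison between the supremum and the $L^1$ norm of a metric follows Donaldson \cite{Do} and Simpson \cite{Si}. Our gradient bound is a form of the classical Green's function argument for elliptic systems with quadratic growth; compare \cite{HW}.

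Controlling an energy along a continuity path, and running the path backwards to prove uniqueness, are familiar from the K\"ahler-Einstein problem \cite{BM,Ti}. A continuity argument for uniqueness in rank two appears in \cite{Gh}. What is new here is the Hessian inequality of Lemma~\ref{lem:variation} and its combination with \eqref{eq:energy}.

\section{Dimensional reduction}\label{sec:reduction}

Throughout, $\cE$ is an irreducible bundle of vortex type with $\im Z(\cE)>0$, so that $\sin\theta>0$. We put
\[
\kappa=\frac{4\pi}{\sigma},\qquad v=\frac1{2\pi}\int_X\omega .
\]

\subsection{Triples}
We use the following standard dictionary \cite{GP,BG}. The extension $\cE$ is determined by a triple $(E_1,E_2,\Phi)$ with $0\neq\Phi\in H^0(X,\Hom(E_2,E_1))$, and a splitting of the triple gives an equivariant splitting of $\cE$. The equivariant coherent subsheaves $\cS\subset\cE$ correspond to the \emph{subtriples} $(S_1,S_2)$, that is, to the pairs of coherent subsheaves $S_j\subset E_j$ with $\Phi(S_2)\subset S_1$. The sheaf $\cS$ is an extension of $p_1^*S_2\otimes p_2^*\mathcal O(2)$ by $p_1^*S_1$.

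Multiplicativity of the Chern character gives, after dropping the positive factor $\frac{\sigma}{2\pi}$ from $Z$ once and for all,
\begin{equation}\label{eq:charge}
Z(\cS)=Z_X(S_1)+(1+i\kappa)Z_X(S_2),\qquad Z_X(S):=v\rk S+i\deg S.
\end{equation}
By additivity the same formula holds for the quotient $\cQ=(Q_1,Q_2)$, where $Q_j=E_j/S_j$.

\subsection{Notation and conventions}
Invariant metrics on $\cE$ correspond to pairs $h=(h_1,h_2)$ of metrics on $E_1$ and $E_2$. We write $\nabla$ for the $(1,0)$ part of any induced Chern connection, and
\[
K_j=i\Lambda F_{h_j},\qquad \psi=\nabla\Phi,\qquad \Delta=i\Lambda\del\dbar .
\]
At a point where $\omega=i\,dz\wedge d\bar z$ we have $|dz|=1$, and $\psi\psi^\dagger$ means $(\nabla_z\Phi)(\nabla_z\Phi)^\dagger$. Endomorphisms carry the Hilbert-Schmidt norm, and $\{A,B\}=AB+BA$. Integrals are over $X$ with respect to $\omega$.

A pair $u=(u_1,u_2)$ of Hermitian endomorphisms is regarded as an endomorphism of $E_1\oplus E_2$, and $he^u$ is the metric $\langle e^u\,\cdot\,,\cdot\,\rangle_h$. We always write
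\[
a=u_1-u_2I
\]
for the induced endomorphism of $\Hom(E_2,E_1)$.

Since $\Phi$ is holomorphic, we have the Bochner formulas
\begin{align}
\Delta|\Phi|^2&=|\psi|^2-\langle K_1\Phi,\Phi\rangle+K_2|\Phi|^2,\label{eq:bochner}\\
\int\langle\psi,\nabla\xi\rangle&=\int\langle (K_1-K_2)\Phi,\xi\rangle\label{eq:parts}
\end{align}
for every smooth section $\xi$ of $\Hom(E_2,E_1)$.

\subsection{The deformed vortex equations}
Let $\omega'=\frac{\sigma}{2\pi}\omega_{FS}$, and set
\[
B_1=\Phi\Phi^\dagger,\qquad B_2=\kappa-|\Phi|^2,\qquad \Psi_1=\psi\psi^\dagger,\qquad\Psi_2=|\psi|^2.
\]
The curvature of an invariant metric is \cite{GP}
\[
iF=\diag(K_1,K_2)\,\omega+\diag(B_1,B_2)\,\omega'+W .
\]
Here $W$ is Hermitian and off-diagonal. At a point where $\omega=i\,dz\wedge d\bar z$ and $\omega'=i\,dw\wedge d\bar w$, its upper entry in a suitable unitary frame is $i\nabla_z\Phi\,dz\wedge d\bar w$. Thus $W\wedge\omega=W\wedge\omega'=0$ and $W\wedge W=-\diag(\Psi_1,\Psi_2)\,\omega\wedge\omega'$. It follows that $(\omega_\cX\otimes I-F)^2/\omega_\cX^2$ is block diagonal, with blocks
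\begin{equation}\label{eq:blocks}
\tfrac12\{I+iK_j,I+iB_j\}+\tfrac12\Psi_j,\qquad j=1,2.
\end{equation}
So the equation in \eqref{eq:dHYM} becomes the system of \emph{deformed vortex equations}
\begin{equation}\label{eq:dV}
\cos\theta\,(K_j+B_j)=\sin\theta\left(I-\tfrac12\{K_j,B_j\}+\tfrac12\Psi_j\right),\qquad j=1,2.
\end{equation}

\begin{lem}\label{lem:calibration}
For a solution of \eqref{eq:dV}, the following are equivalent:
\begin{itemize}
\item[(a)] the calibration constraint holds;
\item[(b)] $K_j+B_j>0$ for $j=1,2$;
\item[(c)] $\cos\theta\,I+\sin\theta\,B_j>0$ for $j=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:dV}, the product of $e^{-i\theta}$ and \eqref{eq:blocks} equals $(K_j+B_j)/\sin\theta$. So (a) and (b) are equivalent. Also by \eqref{eq:dV},
\[
\tfrac12\{\cos\theta\,I+\sin\theta\,B_j,\;K_j+B_j\}=\sin\theta\left(I+B_j^2+\tfrac12\Psi_j\right)>0.
\]
If $A,A'$ are Hermitian with $A>0$ and $\{A,A'\}>0$, then $A'>0$, as one sees by testing on an eigenvector of $A'$. So (b) and (c) are equivalent.
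\end{proof}

\subsection{The method of continuity}
When $\theta<\frac\pi2$, put $\alpha=\tan\theta$ and $b=1+\alpha\kappa$. Define two pairs of Hermitian endomorphisms by
\begin{align*}
\mu(h)&=\left(K_1+\Phi\Phi^\dagger-\alpha I,\ \ bK_2-|\Phi|^2-(\alpha-\kappa)\right),\\
\nu(h)&=\left(\tfrac12\{K_1,\Phi\Phi^\dagger\}-\tfrac12\psi\psi^\dagger,\ \ -|\Phi|^2K_2-\tfrac12|\psi|^2\right).
\end{align*}
For $t\in[0,\alpha]$ we consider the equation $\mu+t\nu=0$. Written out, it is
\begin{align}
K_1+\tfrac t2\{K_1,\Phi\Phi^\dagger\}&=\alpha I-\Phi\Phi^\dagger+\tfrac t2\psi\psi^\dagger,\label{eq:path1}\\
(b-t|\Phi|^2)K_2&=\alpha-\kappa+|\Phi|^2+\tfrac t2|\psi|^2.\label{eq:path2}
\end{align}
We call a smooth solution \emph{admissible} if $t|\Phi|^2<b$ on $X$. At $t=\alpha$ these equations are \eqref{eq:dV} divided by $\cos\theta$. Hence, by Lemma~\ref{lem:calibration}(c), \emph{the admissible solutions at $t=\alpha$ are exactly the invariant solutions of \eqref{eq:dHYM}}.

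The hypothesis $\tan\theta\le\frac{\sigma}{4\pi}$ says that $b\le2$. We use it through the next lemma.

\begin{lem}\label{lem:q}
Suppose $b\le2$, and let $h$ be an admissible solution at time $t$. Then at each point of $X$ the quadratic form
\[
q(A,\xi)=|A|^2+(1+tK_2)|\xi|^2+t\re\langle A\xi,\psi\rangle
\]
is positive definite in $A\in\Lambda^{1,0}\otimes\End(E_1)$ and $\xi\in\Hom(E_2,E_1)$.
\end{lem}

\begin{proof}
By \eqref{eq:path2},
\[
(b-t|\Phi|^2)(1+tK_2)=1+t\alpha+(\alpha-t)\kappa+\tfrac{t^2}2|\psi|^2>\tfrac{t^2}2|\psi|^2 .
\]
Since $0<b-t|\Phi|^2\le2$, we get $4(1+tK_2)>t^2|\psi|^2$. The lemma follows, because the last term of $q$ is at most $t|\psi||A||\xi|$ in absolute value.
\end{proof}

\section{Stability}\label{sec:stability}

We begin with three remarks. First, saturating $S_1$ and $S_2$ turns a subtriple into a subtriple. This keeps the ranks, and raises $\deg S_j$ by the length of the torsion of $Q_j$.

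Second, let $P$ be the orthogonal projection onto a holomorphic subbundle $S\subset E_1$, and $P^\perp=I-P$. Then $\nabla P=(\nabla P)P$, and the Chern-Weil formulas read
\begin{equation}\label{eq:CW}
2\pi\deg S=\int\Tr(PK_1)-|\nabla P|^2,\qquad 2\pi\deg(E_1/S)=\int\Tr(P^\perp K_1)+|\nabla P|^2.
\end{equation}

Third, put $d=\deg E_2$. The subtriple $\cS_\Phi=(\Phi(E_2),E_2)$, in which the image is not saturated, has
\begin{equation}\label{eq:SPhi}
Z(\cS_\Phi)=(2+i\kappa)Z_X(E_2)=(2v-\kappa d)+i(2d+\kappa v).
\end{equation}

\subsection{Quotients}

\begin{lem}\label{lem:quotients}
If \eqref{eq:dHYM} has an invariant solution, then condition (i) of Definition~\ref{def:stable} holds.
\end{lem}

\begin{proof}
We have $\im Z(\cQ)=\deg Q_1+\deg Q_2+\kappa v\rk Q_2$. Torsion contributes positively, so we may assume that $Q_1,Q_2$ are vector bundles, not both zero. Let $\Pi_j$ be the projection onto $S_j^\perp$. If $Q_2=0$ then $\Pi_1\Phi=0$, and in any case $|\Pi_1\Phi|\le|\Phi|$. Hence
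\[
\sum_j\Tr(\Pi_jB_j)=|\Pi_1\Phi|^2+(\kappa-|\Phi|^2)\rk Q_2\le\kappa\rk Q_2 .
\]
By \eqref{eq:CW} and Lemma~\ref{lem:calibration}(b), we obtain $2\pi\im Z(\cQ)\ge\sum_j\int\Tr\big(\Pi_j(K_j+B_j)\big)>0$.
\end{proof}

\subsection{Large phase}

\begin{prop}\label{prop:large}
If $\theta\ge\frac\pi2$, the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq:dHYM} has an invariant solution;
\item[(b)] $\cE$ is equivariantly $Z$-stable;
\item[(c)] $\Phi:E_2\to E_1$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(c). As $\cos\theta\le0$, Lemma~\ref{lem:calibration}(c) gives $\Phi\Phi^\dagger>0$. So $E_1$ has rank one and $\Phi$ has no zeros.

(c)$\Rightarrow$(a). Choose $h_2$ with $K_2=d/v$, and then $h_1$ with $|\Phi|^2=\kappa/2$. Then $\psi=0$ and $K_1=K_2$. Both blocks \eqref{eq:blocks} equal $(1+id/v)(1+i\kappa/2)$, which is a positive multiple of $Z(\cE)$ by \eqref{eq:SPhi}. Thus \eqref{eq:dHYM} holds.

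(b)$\Rightarrow$(c). Since $\re Z(\cE)=v(\rk E_1+1)-\kappa d\le0$, we have $d>0$, and so $\im Z(\cS_\Phi)>0$. If $\Phi$ is not an isomorphism, the quotient $\cQ=(\operatorname{coker}\Phi,0)$ is non-zero and has $\re Z(\cQ)\ge0$. Then $\Theta(\cQ)\le\frac\pi2\le\theta$, contrary to stability.

(c)$\Rightarrow$(b). Condition (i) follows from (a) and Lemma~\ref{lem:quotients}. For (ii), let $\cS$ be a non-zero proper subtriple. If $S_2=0$, then $\re Z(\cS)>0$, so $\Theta(\cS)<\frac\pi2\le\theta$. Otherwise $\Phi$ induces a surjection $Q_2\to Q_1$ of torsion sheaves, whose lengths satisfy $n_2\ge n_1$ and $n_2>0$. Then $Z(\cQ)=-\kappa n_2+i(n_1+n_2)$, and
\[
\Theta(\cQ)\ge\Arg(-\kappa+2i)=\tfrac\pi2+\Arg(2+i\kappa)>\Arg Z_X(E_2)+\Arg(2+i\kappa)=\theta.\qedhere
\]
\end{proof}

\subsection{Small phase}
From now on $\theta<\frac\pi2$. Define $\delta=\im Z-\alpha\re Z$. By \eqref{eq:charge},
\begin{equation}\label{eq:delta}
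\delta(\cS)=\deg S_1-\alpha v\rk S_1+b\deg S_2-(\alpha-\kappa)v\rk S_2 .
\end{equation}
This function is additive, and $\delta(\cE)=0$. We say that $\cE$ is \emph{$\delta$-stable} if $\delta(\cS)<0$ for every non-zero proper subtriple $\cS$.

\begin{lem}\label{lem:delta}
If $\cE$ is equivariantly $Z$-stable, then it is $\delta$-stable. If $\cE$ is $\delta$-stable, then condition (ii) of Definition~\ref{def:stable} holds.
\end{lem}

\begin{proof}
When $Z(\cS)\ne0$, the sign of $\delta(\cS)$ is that of $\sin(\Theta(\cS)-\theta)$. This gives the second claim.

Suppose $\cE$ is $Z$-stable. Then $\kappa d<2v$, since otherwise \eqref{eq:SPhi} gives $\Theta(\cS_\Phi)\in[\frac\pi2,\pi)$, contrary to (ii). It follows that every non-zero subtriple has $\re Z(\cS)>0$. This is clear if $S_2=0$. If $S_2\ne0$, then $S_1\ne0$ and $\re Z(\cS)\ge2v-\kappa d$. For proper $\cS$, the inequality $\delta(\cS)<0$ is now immediate if $\im Z(\cS)\le0$, and follows from (ii) if $\im Z(\cS)>0$.
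\end{proof}

\subsection{Necessity of stability}

\begin{prop}\label{prop:necessary}
Suppose $b\le2$. If there is an admissible solution at some time $t$, then $\cE$ is $\delta$-stable.
\end{prop}

\begin{proof}
Saturation strictly increases $\delta$ unless it changes nothing, and $\delta(\cE)=0$. So we may assume that $\cS$ is saturated. Let $P$ be the projection onto $S_1$.

If $S_2=E_2$, then $P^\perp\Phi=0$. Multiply \eqref{eq:path1} by $P^\perp$, take the trace and integrate. By \eqref{eq:CW},
\[
-2\pi\delta(\cS)=2\pi\delta(\cQ)=\int|\nabla P|^2+\tfrac t2|P^\perp\psi|^2 .
\]

If $S_2=0$, the same steps with $P$ give
\[
-2\pi\delta(\cS)=\int|\nabla P|^2+|P\Phi|^2+t\re\langle K_1\Phi,P\Phi\rangle-\tfrac t2|P\psi|^2 .
\]
Apply \eqref{eq:parts} to $\xi=P\Phi$, for which $\nabla\xi=P\psi+(\nabla P)P\Phi$. The result is
\[
-2\pi\delta(\cS)=\int q(\nabla P,P\Phi)+\tfrac t2|P\psi|^2 .
\]

By Lemma~\ref{lem:q}, $\delta(\cS)\le0$ in both cases. Equality forces $\nabla P=0$, and also $P\Phi=0$ in the second case. The triple then splits as $(S_1,E_2)\oplus(S_1^\perp,0)$ or as $(S_1,0)\oplus(S_1^\perp,E_2)$, contrary to irreducibility.
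\end{proof}

\section{The initial equation}\label{sec:initial}

At $t=0$ we have the classical coupled vortex equations with weights. The next statement is \cite[Theorem 3.1]{AG} for the quiver with two vertices and one arrow, with weights $(1,b)$ and parameters $(\alpha,\alpha-\kappa)$. The weighted degree used there is $\delta/v$.

\begin{thm}[\cite{AG}]\label{thm:vortex}
If $\cE$ is $\delta$-stable, then $\mu(h)=0$ has a smooth solution, unique up to multiplying $h_1$ and $h_2$ by a common positive constant.
\end{thm}

For the rest of this section and the next, assume that $\cE$ is $\delta$-stable, and fix such a solution $k=(k_1,k_2)$. We call $u$, and also the metric $ke^u$, \emph{normalized} if $\int u_2=0$. Every metric has a unique normalized constant multiple, and $\mu,\nu$ are unchanged by scaling.

Let $\mathcal D(h_j)$ be Donaldson's functional \cite{Do,Si}, which vanishes at $k_j$ and has first variation $\int\Tr(u_jK_j)$ in the direction $\dot h_j=h_ju_j$. The vortex functional \cite{Br,AG} is
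\[
\cM(h)=\mathcal D(h_1)+b\,\mathcal D(h_2)+\int|\Phi|_h^2-|\Phi|_k^2-\alpha\log\det(k_1^{-1}h_1)-(\alpha-\kappa)\log(k_2^{-1}h_2).
\]
Writing primes for derivatives along $s\mapsto he^{su}$, we have the standard formulas
\begin{equation}\label{eq:M}
\cM'=\int\Tr(u\mu),\qquad \cM''=\int|\dbar u_1|^2+b|\dbar u_2|^2+|a\Phi|^2,
\end{equation}
where all terms are computed in the metric $he^{su}$. Note that $|\dbar u_j|=|\nabla u_j|$, since $u_j$ is Hermitian.

\begin{lem}\label{lem:kernel}
Let $h$ be any metric and let $u$ be $h$-Hermitian. If $\nabla u=0$ and $a\Phi=0$, then $u$ is a constant multiple of the identity. Consequently, for normalized $k$-Hermitian $u$,
\begin{equation}\label{eq:poincare}
\int|u|_k^2\le C\int|\dbar u|_k^2+|a\Phi|_k^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $u_2$ is constant, and $a$ is parallel and Hermitian. So $E_1=\ker a\oplus a(E_1)$ is a holomorphic splitting, with $\Phi(E_2)\subset\ker a$. Irreducibility gives $a=0$. Inequality \eqref{eq:poincare} then follows from Rellich's theorem.
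\end{proof}

\section{A priori estimates}\label{sec:estimates}

The estimates proceed in three steps.
\begin{itemize}
\item Step 1: The maximum principle bounds $|\Phi|$, and bounds the curvature in terms of $\Delta|\Phi|^2$.
\item Step 2: A bound on $\cM$ then bounds the metric.
\item Step 3: The logarithmic pole of the Green's function bounds the gradient of the metric.
\end{itemize}
Constants are independent of $t$ and of the solution.

\subsection{Bounds for the Higgs field}

\begin{lem}\label{lem:Phi}
Every admissible solution satisfies $|\Phi|^2\le C$, $\ t|\Phi|^2\le\frac12(b-1)$, and
\begin{equation}\label{eq:curvature}
|K_1|+|K_2|\le C(1+|\psi|^2),\qquad |\psi|^2\le C+2\Delta|\Phi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $x=|\Phi|^2$. Apply \eqref{eq:path1} to $\Phi$ and take the inner product with $\Phi$. This gives
\[
(1+tx)\langle K_1\Phi,\Phi\rangle=x(\alpha-x)+\tfrac t2|\langle\psi,\Phi\rangle|^2\le x(\alpha-x)+\tfrac12(1+tx)|\psi|^2 .
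\]
By \eqref{eq:path2}, $K_2\ge(x+\alpha-\kappa)/(b-tx)$. Substituting both inequalities into \eqref{eq:bochner} yields
\begin{equation}\label{eq:maxprinciple}
\Delta x\ge\tfrac12|\psi|^2+x\,\frac{\big(2+2t\alpha+(\alpha-t)\kappa\big)x-\kappa(1+\alpha^2)}{(1+tx)(b-tx)} .
\end{equation}
At a maximum of $x$ the numerator cannot be positive, so
\[
x\le\frac{\kappa(1+\alpha^2)}{2(1+t\alpha)}\quad\text{on }X.
\]
Since $t\le\alpha$, we have $t(1+\alpha^2)\le\alpha(1+t\alpha)$, and therefore $tx\le\frac12\alpha\kappa=\frac12(b-1)$.

In particular $b-tx\ge1$. Now \eqref{eq:maxprinciple} gives the bound on $|\psi|^2$, and \eqref{eq:path2} gives the bound on $K_2$. Finally, the linear map $A\mapsto A+\frac t2\{A,\Phi\Phi^\dagger\}$ is self-adjoint and at least the identity for the Hilbert-Schmidt inner product. So \eqref{eq:path1} gives the bound on $K_1$.
\end{proof}

\subsection{Estimates from the vortex functional}

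\begin{prop}\label{prop:compact}
For each $R\in\mathbb R$, the set of pairs $(t,h)$ such that $h$ is a normalized admissible solution at time $t\in[0,\alpha]$ and $\cM(h)\le R$ is compact in the $C^\infty$ topology.
\end{prop}

\begin{proof}
Write $h=kH$ with $H=e^u$, and $K=K_1\oplus K_2$. Let $\nabla^0$ and $K^0$ be the corresponding objects for $k$. At a point where $\omega=i\,dz\wedge d\bar z$, the formula for the change of curvature is
\begin{equation}\label{eq:H}
\nabla^0_{\bar z}\nabla^0_zH=H(K^0-K)+(\nabla^0_{\bar z}H)H^{-1}(\nabla^0_zH).
\end{equation}
Taking the trace, we get
\begin{equation}\label{eq:trH}
\Delta\Tr H\ge|H^{-1/2}\nabla^0H|_k^2-\big(|K|_h+|K^0|_k\big)\Tr H .
\end{equation}
We also use Green's formula
\begin{equation}\label{eq:green}
f(p)=\frac1{2\pi v}\int f-\int G(p,\cdot)\,\Delta f .
\end{equation}
After adding a constant to $G$, we may assume $G\ge0$ and $G(p,p')\ge-C^{-1}\log\operatorname{dist}(p,p')$. We have $\int G(p,\cdot)\le C$.

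\smallskip
\noindent\emph{The $C^0$ estimate.}
By Cauchy-Schwarz, $|\del\Tr H|^2\le\Tr H\cdot|H^{-1/2}\nabla^0H|_k^2$. So \eqref{eq:trH} gives
\[
\Delta\log\Tr H\ge-|K|_h-|K^0|_k .
\]
Exchanging $h$ and $k$ gives the same inequality for $H^{-1}$. By \eqref{eq:curvature}, there is a constant $C_1$ with
\[
\Delta\left(\log\Tr H^{\pm1}+C_1|\Phi|_h^2\right)\ge-C .
\]
Since $|\Phi|_h$ is bounded, \eqref{eq:green} yields
\[
N:=\sup_X|u|\le C_2\left(1+\|u\|_{L^1}\right),
\]
where we may take $C_2\geq1$.

Suppose $N\ge2C_2$, so that $\|u/N\|_{L^1}\ge1/(2C_2)$. Consider $m(s)=\cM(ke^{su/N})$. By \eqref{eq:M}, $m$ is convex and $m(0)=m'(0)=0$. For $0\le s\le1$ the metrics $ke^{su/N}$ are uniformly equivalent to $k$. On this interval \eqref{eq:M} and \eqref{eq:poincare} therefore give $m''\ge\epsilon$, for a uniform $\epsilon>0$. Hence $m'(s)\ge\epsilon$ for $s\ge1$, and
\[
R\ge\cM(h)=m(N)\ge\epsilon(N-1).
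\]
Thus $H$ and $H^{-1}$ are bounded. From now on the constants may depend on $R$.

\smallskip
\noindent\emph{The gradient estimate.}
By \eqref{eq:trH} and \eqref{eq:curvature}, there is a constant $C_3$ with
\[
\Delta\left(\Tr H+C_3|\Phi|_h^2\right)\ge C^{-1}|\nabla^0H|^2-C .
\]
The function in parentheses is bounded, so \eqref{eq:green} gives
\begin{equation}\label{eq:potential}
\int G(p,\cdot)\,|\nabla^0H|^2\le C\qquad\text{for all }p\in X.
\end{equation}

Let $M=\sup_X|\nabla^0H|$ be attained at $p$, and suppose that $M$ is large. Since $H$ is Hermitian, $\nabla^0H$ controls its full first derivative. Also $|\psi|\le C(1+|\nabla^0H|)$, so $|K|\le CM^2$ by \eqref{eq:curvature}. By \eqref{eq:H}, in a chart and frame taken from a fixed finite cover,
\[
|H|\le C,\qquad|dH|\le CM,\qquad|\del_z\del_{\bar z}H|\le CM^2 .
\]
Dilate the chart about $p$ by the factor $M$. The dilated $H$ is bounded and has bounded Laplacian on the unit disc. By the interior $W^{2,4}$ estimate, it is bounded in $C^{1,1/2}$ on a smaller disc. Hence $|\nabla^0H|\ge M/2$ on the disc of radius $\eta/M$ about $p$, for a uniform $\eta>0$. Restricting the integral \eqref{eq:potential} to this disc gives $\eta^2\log(M/\eta)\le C$. Therefore $M\le C$.

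\smallskip
\noindent\emph{Higher derivatives.}
Now $H$ has bounded Laplacian, so it is bounded in $C^{1,1/2}$. As at the end of the proof of Lemma~\ref{lem:Phi}, equations \eqref{eq:path1} and \eqref{eq:path2} can be solved for $K$. They express it as a smooth function of $t$, the point of $X$, $H$ and $\nabla^0H$. Schauder estimates for \eqref{eq:H} then bound all derivatives of $H$. Limits of our solutions are admissible, because $t|\Phi|^2\le\frac12(b-1)$.
\end{proof}

\section{Openness and completion of the proof}\label{sec:completion}

\subsection{The second variation}
Define
\[
\cP(h)=\int K_2|\Phi|^2+\tfrac12|\psi|^2 .
\]
By Lemma~\ref{lem:Phi}, admissible solutions have $\int|\psi|^2\le C$, and hence
\begin{equation}\label{eq:Pbound}
|\cP(h)|\le C .
\end{equation}

\begin{lem}\label{lem:variation}
For any metric $h$, the derivatives of $\cP(he^{su})$ at $s=0$ satisfy
\[
\cP'=\int\Tr(u\nu),\qquad
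\cP''\ge\int K_2|a\Phi|^2+\re\langle(\nabla u_1)a\Phi,\psi\rangle-|\Phi|^2|\del u_2|^2 .
\]
\end{lem}

\begin{proof}
On $\Hom(E_2,E_1)$ the metric at parameter $s$ is $\langle e^{sa}\cdot,\cdot\rangle$, and its $(1,0)$ connection is $e^{-sa}\circ\nabla\circ e^{sa}$. The function $K_2$ becomes $K_2-s\Delta u_2$. Thus
\[
\cP(he^{su})=\int(K_2-s\Delta u_2)\langle e^{sa}\Phi,\Phi\rangle+\tfrac12\big\langle e^{-sa}\nabla(e^{sa}\Phi),\nabla(e^{sa}\Phi)\big\rangle .
\]
Put $\zeta=\nabla(a\Phi)$. Differentiating once and using \eqref{eq:parts} with $\xi=a\Phi$, we find
\begin{align*}
\cP'&=\int K_2\langle a\Phi,\Phi\rangle-|\Phi|^2\Delta u_2+\re\langle\zeta,\psi\rangle-\tfrac12\langle a\psi,\psi\rangle\\
&=\int\re\langle K_1\Phi,a\Phi\rangle-\tfrac12\langle a\psi,\psi\rangle-u_2\Delta|\Phi|^2 .
\end{align*}
Substituting $a=u_1-u_2I$ and \eqref{eq:bochner} gives $\cP'=\int\Tr(u\nu)$.

Differentiating twice, we find
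\[
\cP''=\int K_2|a\Phi|^2-2\langle a\Phi,\Phi\rangle\Delta u_2+\re\langle\nabla(a^2\Phi),\psi\rangle+|\zeta|^2-2\re\langle\zeta,a\psi\rangle+\tfrac12|a\psi|^2 .
\]
Put $\chi=\del u_2\otimes\Phi$. Since $\Phi$ is holomorphic, $\del\langle a\Phi,\Phi\rangle=\langle\zeta,\Phi\rangle$. So the second term integrates by parts to $2\re\langle\zeta,\chi\rangle$. In the third term we use
\[
\nabla(a^2\Phi)=(\nabla u_1)a\Phi-a\chi+a\zeta .
\]
The integrand becomes $K_2|a\Phi|^2+\re\langle(\nabla u_1)a\Phi,\psi\rangle$ plus
\[
|\zeta|^2-\re\langle\zeta,a\psi\rangle+\tfrac12|a\psi|^2+\re\langle2\zeta-a\psi,\chi\rangle
=\tfrac12|\zeta+\chi|^2+\tfrac12|\zeta-a\psi+\chi|^2-|\chi|^2 .
\]
Discarding the two squares proves the lemma.
\end{proof}

So the solutions at time $t$ are the critical points of $\cM+t\cP$. Adding \eqref{eq:M} to Lemma~\ref{lem:variation}, we meet the quadratic form of Lemma~\ref{lem:q} again:
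\begin{equation}\label{eq:hessian}
(\cM+t\cP)''\ge\int q(\nabla u_1,a\Phi)+(b-t|\Phi|^2)|\del u_2|^2 .
\end{equation}

\begin{prop}\label{prop:open}
Suppose $b\le2$, and let $h$ be a normalized admissible solution at time $t_0$. For $t\in[0,\alpha]$ near $t_0$ there is a unique normalized solution at time $t$ that is near $h$ in $C^{2,1/2}$. It is smooth and admissible, and depends smoothly on $t$.
\end{prop}

\begin{proof}
For $h$-Hermitian $u$, put
\[
f_t(u)=e^{u/2}\,(\mu+t\nu)(he^u)\,e^{-u/2},
\]
which is again $h$-Hermitian. At any metric, $\int\Tr\mu=2\pi\delta(\cE)=0$, and $\int\Tr\nu=0$ by \eqref{eq:bochner}. So $(t,u)\mapsto f_t(u)$ is a smooth map
\[
\mathbb R\times\Big\{u\in C^{2,1/2}:\textstyle\int u_2=0\Big\}\longrightarrow\Big\{f\in C^{0,1/2}:\textstyle\int\Tr f=0\Big\}.
\]

Let $L$ be the linearization of $f_{t_0}$ at $u=0$. Since $h$ is a critical point, $L$ is the Hessian of $\cM+t_0\cP$. That is, $L$ is formally self-adjoint and $\int\Tr(uLu)=(\cM+t_0\cP)''$. Its principal part is
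\[
u\longmapsto-\left(\tfrac12\{I+t_0\Phi\Phi^\dagger,\Delta u_1\},\ (b-t_0|\Phi|^2)\Delta u_2\right),
\]
so it is elliptic. If $Lu=0$, then \eqref{eq:hessian} and Lemma~\ref{lem:q} give $\nabla u=0$ and $a\Phi=0$. By Lemma~\ref{lem:kernel} and scale invariance, the kernel of $L$ is $\mathbb R\cdot I$.

Hence $L$ is an isomorphism between the two spaces above, and the implicit function theorem applies. Admissibility is an open condition, and smoothness follows from Schauder estimates as in Proposition~\ref{prop:compact}.
\end{proof}

\subsection{Continuation}

\begin{prop}\label{prop:continue}
Suppose $b\le2$ and $\cE$ is $\delta$-stable. Every normalized admissible solution, at any time $t_0$, belongs to a unique smooth family $(h_t)_{t\in[0,\alpha]}$ of normalized admissible solutions.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:open}, the solution lies on a unique maximal family $(h_t)_{t\in J}$, where $J$ is a relatively open interval in $[0,\alpha]$. Each $h_t$ is a critical point of $\cM+t\cP$, so \eqref{eq:energy} holds. Integrating it gives
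\[
\cM(h_t)=\cM(h_{t_0})+t_0\cP(h_{t_0})-t\cP(h_t)+\int_{t_0}^t\cP(h_\tau)\,d\tau .
\]
By \eqref{eq:Pbound}, $\cM(h_t)$ is bounded on $J$.

Let $T$ be an endpoint of $J$. By Proposition~\ref{prop:compact}, there are $t_n\to T$ in $J$ such that $h_{t_n}$ converges to a normalized admissible solution at time $T$. Proposition~\ref{prop:open} gives a local family through this limit. By local uniqueness it agrees with $(h_t)$ at $t_n$ for large $n$, and hence wherever both are defined. Maximality gives $T\in J$. So $J$ is closed, and $J=[0,\alpha]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For $\theta\ge\frac\pi2$ the theorem is Proposition~\ref{prop:large}. Suppose $\theta\le\arctan\frac\sigma{4\pi}$, so that $b\le2$.

If \eqref{eq:dHYM} has an invariant solution, then condition (i) of Definition~\ref{def:stable} holds by Lemma~\ref{lem:quotients}. By Proposition~\ref{prop:necessary}, $\cE$ is $\delta$-stable, so condition (ii) holds by Lemma~\ref{lem:delta}.

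Conversely, suppose $\cE$ is equivariantly $Z$-stable. It is $\delta$-stable by Lemma~\ref{lem:delta}, and Theorem~\ref{thm:vortex} provides the solution $k$ at $t=0$. Proposition~\ref{prop:continue} continues $k$ to an admissible solution at $t=\alpha$, which is an invariant solution of \eqref{eq:dHYM}.

Finally, take any invariant solution of \eqref{eq:dHYM} and normalize it. By Proposition~\ref{prop:continue} it lies on a family $(h_t)_{t\in[0,\alpha]}$, and $h_0=k$ by Theorem~\ref{thm:vortex}. There is only one family through $k$, so the normalized solution is unique.
\end{proof}

\end{document}
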